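\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\FV}{{\rm FV}}
\newcommand{\sd}{{\rm sd}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Area}{{\rm Area}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Normal subgroups of hyperbolic groups]{Higher isoperimetric inequalities for normal subgroups of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a normal subgroup of a hyperbolic group satisfies polynomial isoperimetric inequalities in every dimension allowed by its finiteness properties, provided that the quotient is combable or virtually nilpotent. This extends a theorem of Gersten and Short from loops to cycles and spheres of any dimension, and from free quotients to a class containing all abelian, nilpotent, automatic and CAT(0) groups. The homological statement in a given dimension only needs a linear isoperimetric inequality for the ambient group in that dimension.
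\end{abstract}

\maketitle

\section*{Introduction}

Hyperbolic groups satisfy linear isoperimetric inequalities in all dimensions, see Lang \cite{lang} and Mineyev \cite{mineye}. Their subgroups can be much more complicated. Brady \cite{brady} found a finitely presented subgroup which is not hyperbolic, and the last few years have produced examples with strong finiteness properties. There are subgroups of type $F_3$ but not $F_4$ \cite{llmapy}, subgroups of type $F_n$ but not $F_{n+1}$ for every $n$ \cite{llopy}, and non-hyperbolic subgroups of type $F$ \cite{itmami}. Each of these is the kernel of a homomorphism from a hyperbolic group to $\Z$.

The basic result on the geometry of such kernels is due to Gersten and Short \cite{gersho}: a finitely presented normal subgroup of a hyperbolic group has a polynomially bounded Dehn function if the quotient is free. Tucker \cite{tucker} has recently given a homological version for kernels of type $FP_2$, again for loops and for free quotients. In higher dimensions, the subgroup theorem of Hanlon and Mart\'{\i}nez-Pedroza \cite{hanmar} bounds the filling function of a subgroup by that of the ambient group, but only in the top dimension of the latter. This leaves the question whether the higher Dehn functions of the kernels are polynomially bounded as well. To our knowledge it has been open even for the quotient $\Z$.

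The purpose of this article is to answer this question, and to do so for a large class of quotients. We write $\FV_N^n$ for the function which measures the filling of integral $(n-1)$-cycles by $n$-chains, and $\delta_N^{n-1}$ for the function which measures the filling of $(n-1)$-spheres by $n$-balls. The definitions are recalled in Section \ref{filling}. Combings are understood to be synchronous and of linear length, so that finitely generated abelian groups, hyperbolic groups, automatic groups and CAT(0) groups are combable.

\begin{theorem*}
Let $G$ be a hyperbolic group, $N$ a normal subgroup such that $G/N$ is combable or virtually nilpotent, and $n\geq 2$.
\begin{enumerate}
\item If $N$ is of type $FP_n$, then $\FV^n_N$ is bounded by a polynomial.
\item If $N$ is of type $F_n$, then $\delta^{n-1}_N$ is bounded by a polynomial.
\end{enumerate}
Furthermore, {\rm (1)} remains true if $G$ is any group of type $FP_n$ for which $\FV_G^n$ is bounded by a linear function.
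\end{theorem*}

The proof is given in Sections \ref{proofs} and \ref{loops}. In particular, all the subgroups mentioned above have polynomially bounded Dehn functions in every dimension in which these are defined.

The outline of the argument is that of Gersten and Short. A cycle of size $v$ in $N$ can be filled in $G$ within distance $O(\log v)$ of $N$. It is therefore enough to retract the $\rho$-neighborhood of $N$ onto $N$ at a cost which is exponential in $\rho$. The main work lies in constructing this retraction.

For abelian quotients, Bieri and Renz \cite{bieren} obtain finiteness properties of $N$ by pushing cells step by step towards the origin of $(G/N)\otimes\R$, and Farber, Geoghegan and Sch\"utz \cite{fagesc} do this for arbitrary chain complexes by iterating a single $\Z N$-chain map. A quantitative form of pushing is used for right-angled Artin groups in \cite{abddy}. Our retraction is also a composite of uniformly bounded pushes, but these are lifted from a contraction of the quotient. Such a contraction is allowed to subdivide at every step. It may thus stretch simplices by an exponential amount, and this is what admits nilpotent quotients. Contractions are introduced in Section \ref{contract}, lifted in Section \ref{lift}, and applied to fillings in Section \ref{compare}.

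\section{Filling functions}\label{filling}

Fix an integer $n\geq 2$, and let $H$ be a group. A \emph{based} $\Z H$-module is a free module with a chosen basis. The $H$-translates of the basis elements are called \emph{cells}. They form a $\Z$-basis, and $\|x\|$ denotes the sum of the absolute values of the coefficients of $x$. For an additive map $\varphi$ between based modules, $\|\varphi\|$ is the supremum of $\|\varphi(e)\|$ over all cells $e$. It is finite if $\varphi$ is $\Z H$-linear with finitely generated source.

Our chain complexes are augmented and concentrated in degrees $0,\ldots,n$, and chain maps preserve augmentations. A complex is \emph{$(n-1)$-acyclic} if its reduced homology vanishes in all degrees less than $n$. An \emph{$n$-resolution} for $H$ is an $(n-1)$-acyclic complex of finitely generated based $\Z H$-modules. It exists if and only if $H$ is of type $FP_n$.

We will often use the following standard facts. A $\Z H$-chain map into an $(n-1)$-acyclic complex extends from any subcomplex spanned by orbits of cells to the whole of a based complex. Any two such chain maps are $\Z H$-chain homotopic in degrees less than $n$.

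\begin{lemma}\label{enlarge}
Let $H$ be of type $FP_n$. Every complex of finitely generated based $\Z H$-modules can be enlarged to an $n$-resolution by adding finitely many orbits of cells.
\end{lemma}

\begin{proof}
Add an orbit of $0$-cells with augmentation $1$. If the reduced homology vanishes in degrees less than $j$, where $j<n$, then the module of reduced $j$-cycles is finitely generated by \cite[VIII.4.3]{brown}. Add one orbit of $(j+1)$-cells for each generator, and continue.
\end{proof}

\begin{definition}
Let $P$ be an $n$-resolution for $H$. Then $\FV_H^n(v)$ is the supremum, over all cycles $z\in P_{n-1}$ with $\|z\|\leq v$, of the numbers
\[
\min\{\|c\|\;|\;c\in P_n,\ \partial c=z\}.
\]
\end{definition}

Any two $n$-resolutions are related by chain maps and chain homotopies of finite norm. The existence of a polynomial or a linear bound therefore does not depend on $P$. It is also unchanged if $H$ is replaced by a subgroup of finite index.

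Now let $H$ be of type $F_n$, and let $Z$ be an $(n-1)$-connected $n$-dimensional CW-complex on which $H$ acts freely and cocompactly, permuting the cells. Following \cite{bbfs}, a map from a compact $k$-manifold to $Z^{(k)}$ is \emph{admissible} if the preimage of $Z^{(k)}-Z^{(k-1)}$ is a disjoint union of open balls, each mapped homeomorphically onto an open $k$-cell. The number of these balls is its \emph{volume}. The \emph{Dehn function} $\delta_H^{n-1}(v)$ is the supremum, over admissible maps $S^{n-1}\to Z$ of volume at most $v$, of the least volume of an admissible extension to $D^n$. For $n=2$ this is the usual Dehn function. The following comparison is well known, see \cite{bbfs,young}.

\begin{lemma}\label{hurewicz}
If $n\geq 3$, then $\delta^{n-1}_H\leq \FV^n_H$, where the right-hand side is computed in the cellular chain complex of $Z$.
\end{lemma}

\begin{proof}
An admissible sphere of volume $v$ determines a cycle $z$ with $\|z\|\leq v$. Let $\partial c=z$. Choose $\|c\|$ disjoint balls in the interior of $D^n$ and map them by the characteristic maps of the cells of $c$, with the appropriate orientations. Since $n-1\geq 2$, the Hurewicz theorem identifies $\pi_{n-1}(Z^{(n-1)})$ with the group of $(n-1)$-cycles. The obstruction to extending over the rest of $D^n$ with values in $Z^{(n-1)}$ is then $z-\partial c=0$.
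\end{proof}

For $n=2$ this argument is not available, and loops will be treated separately in Section \ref{loops}.

\section{Contractions of the quotient}\label{contract}

Let $Q$ be a finitely generated group with a left-invariant word metric. We write $|q|$ for the distance from $1$ to $q$, and $B_\rho$ for the ball of radius $\rho$ around $1$.

By an \emph{ordered complex} we mean a simplicial complex of dimension at most $n$ in which the vertices of each simplex are linearly ordered, compatibly with passing to faces. The barycentric subdivision $\sd K$ is ordered by the dimensions of the simplices of $K$. A \emph{labelling} of $K$ is a map $\ell$ from its vertex set to $Q$.

\begin{definition}
Let $\ell$ be a labelling of $K$. A labelling $\ell'$ of $\sd K$ is a \emph{$D$-move} of $\ell$ if, for every simplex $\sigma$ of $K$, the values of $\ell$ on $\sigma$ and the values of $\ell'$ on $\sd\sigma$ together form a set of diameter at most $D$.

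A \emph{$D$-contraction of length $T$} with base vertex $o$ is a sequence of labellings $\ell_i$ of ${\rm sd}^iK$, for $i=0,\ldots,T$, such that
\begin{enumerate}
\item $\ell_0=\ell$, and $\ell_T$ is constant with value $1$;
\item $\ell_{i+1}$ is a $D$-move of $\ell_i$ for $i<T$;
\item $\ell_i(o)=1$ for all $i$.
\end{enumerate}
\end{definition}

Fix a linear order on the set $Q$; no invariance is required. For $S\subset Q$ and $d\geq 1$, let $K_d(S)$ be the ordered complex whose simplices are the non-empty subsets of $S$ with at most $n+1$ elements and diameter at most $d$. It is labelled by the inclusion of $S$.

\begin{definition}
Let $\tau_{d,D}(\rho)$ be the least length of a $D$-contraction of $K_d(B_\rho)$ with base vertex $1$, or $\infty$ if there is none. We say that $Q$ \emph{contracts in linear time} if for every $d$ there is a $D$ such that $\tau_{d,D}(\rho)\leq D\rho$ for all integers $\rho\geq 1$.
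\end{definition}

This notion depends on $n$, but the two classes of examples below work for every $n$.

We call $Q$ \emph{combable} if there are an integer $\kappa\geq 1$ and sequences $\gamma_q(0),\gamma_q(1),\ldots$ in $Q$, one for each $q\in Q$, such that $\gamma_q(0)=1$, $\gamma_q(t)=q$ for $t\geq\kappa|q|$, and
\[
\dist(\gamma_q(t),\gamma_q(t+1))\leq\kappa,\qquad
\dist(\gamma_q(t),\gamma_{q'}(t))\leq \kappa\,\dist(q,q')
\]
for all $q,q'$ and $t$.

\begin{proposition}\label{combable}
Combable groups contract in linear time.
\end{proposition}

\begin{proof}
Let $K=K_d(B_\rho)$ and $T=\kappa\rho$. For a point $x\in K$, let $w(x)\in B_\rho$ be the first vertex of the smallest simplex containing $x$. Label each vertex $x$ of ${\rm sd}^iK$ by $\ell_i(x)=\gamma_{w(x)}(T-i)$. Then $\ell_0$ is the given labelling, $\ell_T$ is constant with value $1$, and the base vertex always has label $1$. Every simplex of ${\rm sd}^iK$ lies in a simplex of $K$, on which the values of $w$ have diameter at most $d$. Hence $\ell_{i+1}$ is a $(\kappa d+\kappa)$-move of $\ell_i$.
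\end{proof}

For nilpotent groups we need short paths to the identity which depend continuously on their starting point. Let $L$ be a simply connected nilpotent Lie group of class $s$. Identify it with its Lie algebra by the exponential map, so that multiplication and inversion are polynomial. Choose a Euclidean norm $\|\cdot\|$ on the Lie algebra, and let $\dist$ be the corresponding left-invariant Riemannian distance. Then
\begin{equation}\label{ballbox}
\dist(1,x)\leq\|x\|\leq C(1+\dist(1,x))^s
\end{equation}
for some $C$. The first inequality comes from one-parameter subgroups, and the second is the standard estimate of \cite{guivar}.

Call a map $\varphi$ between Euclidean spaces \emph{tempered} if there is a $C\geq 1$ with
\[
\|\varphi(x)-\varphi(y)\|\leq C(1+\|x\|+\|y\|)^C\,\|x-y\|^{1/C}
\]
for all $x,y$. Polynomials and the functions $|t|^{1/s}$ and ${\rm sgn}(t)|t|^{1/s}$ are tempered. So are tuples and composites of tempered maps.

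\begin{lemma}\label{words}
There are vectors $X_1,\ldots,X_m$ in the Lie algebra, tempered functions $f_1,\ldots,f_m:L\to\R$ and a constant $C$ such that $f_j(1)=0$, $|f_j(x)|\leq C(1+\dist(1,x))$ and
\[
x=\exp(f_1(x)X_1)\cdots\exp(f_m(x)X_m)
\]
for all $x\in L$.
\end{lemma}

\begin{proof}
We use induction on $s$, starting with the trivial group. Let $L_s$ be the last non-trivial term of the lower central series. Apply the lemma to $L/L_s$, lift the vectors to the Lie algebra of $L$, and let $y(x)$ be the resulting product. Then $x=y(x)u(x)$, where $u:L\to L_s$ is tempered, $u(1)=1$, and $\dist(1,u(x))\leq C(1+\dist(1,x))$.

Choose a basis $Z_1,\ldots,Z_k$ of the Lie algebra of $L_s$ consisting of $s$-fold brackets, and write $u(x)=\prod_i\exp(u_i(x)Z_i)$. By (\ref{ballbox}), $|u_i(x)|^{1/s}$ is bounded by a constant multiple of $1+\dist(1,x)$. If $Z_i=[A_1,[A_2,\ldots,A_s]\ldots]$, then the corresponding group commutator of $\exp(a_1A_1),\ldots,\exp(a_sA_s)$ equals $\exp(a_1\cdots a_sZ_i)$, because $L$ has class $s$. Take
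\[
a_1={\rm sgn}(u_i(x))\,|u_i(x)|^{1/s},\qquad a_2=\cdots=a_s=|u_i(x)|^{1/s}.
\]
Writing out these commutators and appending them to $y(x)$ gives the required product.
\end{proof}

\begin{proposition}\label{nilpotent}
Finitely generated torsion-free nilpotent groups contract in linear time.
\end{proposition}

\begin{proof}
By Malcev's theorem, $Q$ is a cocompact lattice in a group $L$ as above. Its word metric is quasi-isometric to $\dist$. Choose a map $\nu:L\to Q$ which is the identity on $Q$ and moves points a bounded distance. In this proof, $C$ denotes constants which may depend on $n$ and $d$, but not on $\rho\geq 1$.

Let $K=K_d(B_\rho)$, with each simplex given the standard metric. We define $u:K\to L$ by induction over the skeleta, starting with the inclusion of the vertices. If $q$ is the last vertex of a simplex and $y$ lies in the opposite face, set
\[
u((1-t)q+ty)=q\exp\big(t\log(q^{-1}u(y))\big).
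\]
In the chart $x\mapsto\log(q^{-1}x)$ this is the cone on a Lipschitz map. Only finitely many maps of simplices occur up to left translation. Hence $u$ is $C$-Lipschitz on every simplex, and its image lies within distance $C\rho$ of $1$.

Define $c:L\times[0,1]\to L$ by shrinking the factors of the product in Lemma \ref{words} linearly to $1$, one after the other, starting on the right and allowing time $1/m$ for each. Then $c(x,0)=x$, $c(x,1)=1$ and $c(1,t)=1$. For $x\in u(K)$ the path $c(x,\cdot)$ has speed at most $C\rho$, as the metric is left-invariant. Moreover,
\begin{equation}\label{holder}
\dist(c(x,t),c(x',t))\leq C\rho^C\,\dist(x,x')^{1/C}
\end{equation}
for $x,x'\in u(K)$ with $\dist(x,x')\leq 1$. Indeed, $\|x-x'\|\leq C\rho^C\dist(x,x')$ by (\ref{ballbox}) and the polynomial group law. The map $(x,x')\mapsto c(x,t)^{-1}c(x',t)$ is tempered, uniformly in $t$, and takes the value $1$ for $x=x'$. So (\ref{holder}) follows from (\ref{ballbox}).

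The simplices of ${\rm sd}^aK$ have diameter at most $\sqrt2\,(n/(n+1))^a$. By (\ref{holder}) we can choose $a\leq C\rho$ such that $c(u(\sigma),t)$ has diameter at most $1$ for every simplex $\sigma$ of ${\rm sd}^aK$ and every $t$. Now set
\[
\ell_i(x)=\nu(u(x))\quad(0\leq i\leq a),\qquad
\ell_{a+i}(x)=\nu\big(c(u(x),i/\rho)\big)\quad(0\leq i\leq\rho).
\]
The first $a$ steps are $C$-moves because $u$ maps each simplex of $K$ to a set of bounded diameter. The remaining steps are $C$-moves by the choice of $a$ and the bound on the speed. The base vertex always has label $1$, and the length $a+\rho$ is at most $C\rho$.
\end{proof}

\section{Lifting a contraction}\label{lift}

From now on we consider an exact sequence
\[
1\longrightarrow N\longrightarrow G\stackrel{\pi}{\longrightarrow}Q\longrightarrow 1
\]
with $G$ finitely generated and $N$ of type $FP_n$. The word metric on $Q$ is taken with respect to the image of a finite generating set of $G$.

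We first place a resolution for $N$ over every labelled simplex. This is a local version of Wall's resolution for a group extension \cite{wall}.

\begin{proposition}\label{local}
To every labelled ordered complex $(K,\ell)$ one can assign a complex $Y(K,\ell)$ of based $\Z N$-modules with the following properties.
\begin{enumerate}
\item Every cell lies over one simplex of $K$, and there are finitely many $N$-orbits of cells over each simplex. If $L\subset K$ is a subcomplex, the cells over the simplices of $L$ span the subcomplex $Y(L,\ell)$. The assignment is functorial for injective simplicial maps which preserve orders and labels.
\item If $K$ is a closed simplex, then $Y(K,\ell)$ is an $n$-resolution for $N$.
\item Every $g\in G$ induces an isomorphism $g_*:Y(K,\ell)\to Y(K,\pi(g)\ell)$ of augmented complexes of abelian groups, which is natural in $K$ and maps cells to cells. We have $(gh)_*=g_*h_*$, and for $g\in N$ the map $g_*$ is multiplication by $g$.
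\end{enumerate}
\end{proposition}

\begin{proof}
Set $Y(\emptyset)=0$, and assume that the construction has been made in dimensions less than $p$. Let $\Delta$ be the standard ordered $p$-simplex. Call a labelling $s$ of $\Delta$ \emph{normalized} if the first vertex has label $1$. For each normalized $s$, use Lemma \ref{enlarge} to enlarge $Y(\partial\Delta,s)$ to an $n$-resolution $Y(\Delta,s)$. Let $A_s$ be the free $N$-set of new cells.

Every labelling of $\Delta$ is uniquely of the form $qs$ with $q\in Q$ and $s$ normalized. We obtain $Y(\Delta,qs)$ from $Y(\partial\Delta,qs)$ by adding the cells $[g,a]\in G\times_NA_s$ with $\pi(g)=q$. For $q=1$ we identify $[1,a]$ with $a$. Set
\[
h_*[g,a]=[hg,a],\qquad \partial[g,a]=g_*(\partial a),
\]
and give $[g,a]$ the augmentation of $a$ in degree $0$. This is well defined because $\partial$ is $\Z N$-linear on $Y(\Delta,s)$. Since $N$ is normal, it acts freely on the new cells of $Y(\Delta,qs)$, with finitely many orbits. The isomorphism $g_*$ shows that $Y(\Delta,qs)$ is $(n-1)$-acyclic. For a general $K$ of dimension $p$, attach one copy of these new cells for every $p$-simplex.
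\end{proof}

We write $P$ for the $n$-resolution assigned to a single vertex with label $1$.

\begin{lemma}\label{acyclic}
If $K$ is finite and $(n-1)$-acyclic, then $Y(K,\ell)$ is $(n-1)$-acyclic.
\end{lemma}

\begin{proof}
By the acyclic carrier theorem there is a chain map of abelian groups $Y(K,\ell)\to C_*(K)$ which sends the cells over a simplex to chains in that closed simplex. For a subcomplex $L$, let $M(L)$ be the mapping cone of $Y(L,\ell)\to C_*(L)$. We claim that $H_i(M(L))=0$ for $i\leq n$.

If $L$ is a closed simplex, this follows from Proposition \ref{local}(2). Otherwise, if $L$ is non-empty, write $L=L_0\cup\sigma$, where $\sigma$ is a maximal closed simplex and $L_0\cap\sigma=\partial\sigma$. The exact sequence
\[
0\to M(\partial\sigma)\to M(L_0)\oplus M(\sigma)\to M(L)\to 0
\]
gives the claim by induction on the number of simplices. Hence $H_i(Y(K,\ell))\cong H_i(K)$ for $i<n$.
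\end{proof}

The point of the next lemma is that the constant does not depend on the position of the labels in $Q$.

\begin{lemma}\label{move}
For every $D$ there is a $\lambda$ with the following property. If $\ell'$ is a $D$-move of a labelling $\ell$ of $K$, then there is a $\Z N$-chain map
\[
F:Y(K,\ell)\to Y(\sd K,\ell')
\]
with $\|F\|\leq\lambda$, which is the identity over every vertex $x$ of $K$ with $\ell'(x)=\ell(x)$.
\end{lemma}

\begin{proof}
Consider pairs $(s,t)$, where $s$ labels the standard $p$-simplex $\Delta$, $p\leq n$, and $t$ labels $\sd\Delta$. By induction on $p$ we choose $\Z N$-chain maps
\[
F_{s,t}:Y(\Delta,s)\to Y(\sd\Delta,t)
\]
which restrict on each proper face to the map already chosen for that face, and which satisfy
\begin{equation}\label{equivariant}
F_{\pi(g)s,\pi(g)t}=g_*F_{s,t}\,g_*^{-1}\qquad\mbox{for all }g\in G.
\end{equation}
Suppose first that $s$ is normalized. The map is already defined on $Y(\partial\Delta,s)$, and it extends because the target is $(n-1)$-acyclic by Lemma \ref{acyclic}. If $p=0$ and $s=t$, we choose the identity.

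For all other pairs we use (\ref{equivariant}) as the definition. The right-hand side depends only on $\pi(g)$, since $F_{s,t}$ is $\Z N$-linear. It is again $\Z N$-linear, since $N$ is normal. It has the correct restrictions to the faces by (\ref{equivariant}) in lower dimensions.

These maps glue to a map $F$ for any $K$, $\ell$ and $\ell'$. Only finitely many pairs $(s,t)$ with $s$ normalized have all their labels in a set of diameter at most $D$. Each of the corresponding maps has finite norm, and the maps $g_*$ preserve norms. So the maximum of these finitely many norms is a bound for $\|F\|$.
\end{proof}

\begin{theorem}\label{retraction}
For every $D$ there is a $\lambda\geq 1$ with the following property. If $(K,\ell)$ has a $D$-contraction of length $T$ with base vertex $o$, then there is a $\Z N$-chain map $R:Y(K,\ell)\to P$ with
\[
\|R\|\leq\lambda^{T+1}
\]
which is the identity on $Y(o,\ell)=P$.
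\end{theorem}

\begin{proof}
Applying Lemma \ref{move} to each step gives a chain map from $Y(K,\ell)$ to $Y({\rm sd}^TK,1)$ of norm at most $\lambda^T$, which is the identity over $o$. Here $1$ denotes the constant labelling.

By induction on $p\leq n$, choose $\Z N$-chain maps $Y(\Delta^p,1)\to P$ which are compatible with faces, starting with the identity for $p=0$. They glue to a chain map $Y({\rm sd}^TK,1)\to P$, whose norm is bounded independently of $K$ and $T$. Increase $\lambda$ to exceed this bound, and let $R$ be the composite.
\end{proof}

\section{From fillings in the group to fillings in the subgroup}\label{compare}

Assume now that $G$ is also of type $FP_n$, and let $X$ be an $n$-resolution for $G$. A \emph{carrier} on $X$ assigns to every cell $e$ a finite non-empty set $S(e)\subset Q$ such that $S(ge)=\pi(g)S(e)$, and $S(e')\subset S(e)$ whenever $e'$ occurs in $\partial e$. Carriers exist: proceeding by degree, let $S(e)$ for a basis element $e$ consist of $1$ and the sets $S(e')$ of the cells in its boundary.

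Fix a carrier. The diameters of the sets $S(e)$ are bounded. We say that a chain \emph{lies over} $S\subset Q$ if $S(e)\subset S$ for all its cells.

Choose a $\Z N$-chain map $\iota:P\to X$. Since $P$ is finitely generated and $N$ acts trivially on $Q$, the whole image of $\iota$ lies over a finite set $S_0$, which we take to contain $1$. Choose $\rho_0\geq1$ with $S_0\subset B_{\rho_0}$, and choose $d\geq 1$ at least as large as the diameters of $S_0$ and of all the sets $S(e)$. We abbreviate $Y(K_d(S))$ to $Y(S)$.

\begin{lemma}\label{down}
There is a $\Z N$-chain map $f:X\to Y(Q)$ of finite norm with $f(e)\in Y(S(e))$ for every cell $e$.
\end{lemma}

\begin{proof}
As the order on $Q$ need not be invariant, we work with all orders at once. For a cell $e$ and a linear order $\prec$ on $S(e)$, let $Y(e,\prec)$ be the complex assigned to the $n$-skeleton of the simplex on $S(e)$, ordered by $\prec$. It is $(n-1)$-acyclic by Lemma \ref{acyclic}.

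The group $G$ acts freely on the pairs $(e,\prec)$, with finitely many orbits. By Proposition \ref{local}, every $g\in G$ gives a norm-preserving isomorphism $Y(e,\prec)\to Y(ge,g{\prec})$. By induction on the degree we can therefore choose chains $f(e,\prec)\in Y(e,\prec)$, equivariantly for $G$, such that
\[
\partial f(e,\prec)=\sum_j n_jf(e_j,\prec|_{S(e_j)})\qquad\mbox{if}\qquad\partial e=\sum_jn_je_j.
\]
In degree $0$ we require instead that $f(e,\prec)$ has the augmentation of $e$. These chains have bounded norm.

Let $f(e)$ be the chain belonging to the restriction of the fixed order on $Q$. This defines a chain map, which is $\Z N$-linear because $N$ acts trivially on $Q$.
\end{proof}

The following estimate makes no assumption on $Q$.

\begin{theorem}\label{comparison}
For every $D$ there is a $\lambda\geq 1$ with the following property. Let $z\in P_{n-1}$ be a cycle, and let $b\in X_n$ be a chain over $B_\rho$ with $\partial b=\iota(z)$, where $\rho\geq\rho_0$. If $T=\tau_{d,D}(\rho)$ is finite, then $z=\partial c$ for some $c\in P_n$ with
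\[
\|c\|\leq\lambda^{T+1}\big(\|b\|+\|z\|\big).
\]
\end{theorem}

\begin{proof}
The complex $K_d(S_0)$ is the $n$-skeleton of a simplex, so $Y(S_0)$ is $(n-1)$-acyclic. It contains $P$ as the part over the vertex $1$, and it contains the image of $f\iota$. Hence there is a $\Z N$-chain homotopy $h$ in degrees less than $n$ between the inclusion $P\to Y(S_0)$ and $f\iota$. It has finite norm and does not depend on $z$ or $\rho$. We get
\[
z=f\iota(z)+\partial h(z)=\partial\big(f(b)+h(z)\big),
\]
and the chain $f(b)+h(z)$ belongs to $Y(B_\rho)$.

Let $R:Y(B_\rho)\to P$ be given by Theorem \ref{retraction}, and set $c=R(f(b)+h(z))$. Then $\partial c=R(z)=z$. The estimate follows after increasing the constant of Theorem \ref{retraction} to absorb $\|f\|$ and $\|h\|$.
\end{proof}

\section{Polynomial bounds for cycles}\label{proofs}

To apply Theorem \ref{comparison} we need fillings in $G$ which stay logarithmically close to their boundary. For hyperbolic groups these come from the usual contraction of the Rips complex, compare \cite[III.$\Gamma$.3.23]{brihae}.

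Let $G$ be hyperbolic, and choose $\delta$ such that
\begin{equation}\label{fourpoint}
\begin{split}
&\dist(a,b)+\dist(x,y)\\
&\qquad\leq\max\{\dist(a,x)+\dist(b,y),\ \dist(a,y)+\dist(b,x)\}+2\delta
\end{split}
\end{equation}
for all $a,b,x,y\in G$. Fix an integer $m\geq\max\{1,2\delta\}$. Let $X_i$ be the free abelian group on the tuples $(g_0,\ldots,g_i)$ of diameter at most $2m$, with the simplicial boundary. This is a finitely generated based $\Z G$-module. The entries of a tuple are called its vertices, and their images in $Q$ define a carrier.

\begin{proposition}\label{rips}
For $k\geq 1$ there is a $C$ such that every non-zero cycle $z\in X_k$ bounds a chain $b$ with $\|b\|\leq C\|z\|^2$, all of whose vertices lie within distance $C(1+\log\|z\|)$ of the vertices of $z$.
\end{proposition}

\begin{proof}
Join two vertices of $z$ if they occur in a common tuple. As $k\geq1$, the parts of $z$ belonging to the components of this graph are cycles. So we may assume that the graph is connected. Let $x_0$ be one of its vertices. Every other vertex is joined to $x_0$ by a path in the Cayley graph of length at most $t_0=2m(k+1)\|z\|$, which stays within distance $m$ of the vertices of $z$.

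Let $t>2m$. Define a map $p_t$ on the ball of radius $t$ around $x_0$ as follows. A point $x$ at distance exactly $t$ from $x_0$ is moved a distance $m$ along a geodesic towards $x_0$, and all other points are fixed. If $x$ is moved, and $y$ is a point of the ball with $\dist(x,y)\leq 2m$, then (\ref{fourpoint}) gives
\[
\dist(y,p_tx)+t\leq\max\{t+m,\ 2m+t-m\}+2\delta.
\]
Thus $\dist(y,p_tx)\leq 2m$. If $y$ is moved as well, a second application gives $\dist(p_ty,p_tx)\leq 2m$. It follows that a tuple in the ball and its image under $p_t$ together have diameter at most $2m$. The prism operator
\[
(g_0,\ldots,g_k)\mapsto\sum_{j=0}^k(-1)^j(g_0,\ldots,g_j,p_tg_j,\ldots,p_tg_k)
\]
therefore takes values in $X_{k+1}$. It shows that a cycle $w$ in the ball differs from $p_tw$ by the boundary of a chain of norm at most $(k+1)\|w\|$. Also $\|p_tw\|\leq\|w\|$, and $p_tw$ lies in the ball of radius $t-1$.

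Apply this for $t=t_0,t_0-1,\ldots,2m+1$, and fill the remaining cycle by the cone with vertex $x_0$. We obtain a filling $b$ with $\|b\|\leq((k+1)t_0+1)\|z\|$.

Every vertex of $b$ lies on a geodesic from $x_0$ to a vertex of $z$. In a hyperbolic geodesic space there is a constant $C$ such that a geodesic lies within distance $C\log l+1$ of any path of length $l\geq1$ with the same endpoints \cite[III.H.1.6]{brihae}. This gives the second assertion.
\end{proof}

In particular $X_0,\ldots,X_n$ is an $n$-resolution for $G$. For general $G$, a linear isoperimetric inequality in a single dimension has the same effect, by the usual decay argument for minimal fillings.

\begin{proposition}\label{decay}
Let $X$ be an $n$-resolution for $G$ with a carrier. Assume that every cycle $z\in X_{n-1}$ bounds a chain of norm at most $\kappa\|z\|$. Then there is a $C$ such that, if $z\not=0$ lies over $B_r$, every filling of $z$ of minimal norm lies over $B_\rho$ with $\rho=r+C(1+\log\|z\|)$.
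\end{proposition}

\begin{proof}
Write $|e|=\max\{|q|\;|\;q\in S(e)\}$, and let $d\geq 1$ bound the diameters of the sets $S(e)$. If $e'$ occurs in $\partial e$, then $|e|-d\leq|e'|\leq|e|$. Let $b$ be a minimal filling, let $b_t$ be its part on the cells with $|e|>t$, and set $M(t)=\|b_t\|$.

For $t\geq r$ the cycle $\partial b_t=z-\partial(b-b_t)$ lies over $B_t$. On the other hand, $\partial b_{t+d}$ only involves cells with $|e'|>t$. Hence $\partial b_t$ is obtained from $\partial(b_t-b_{t+d})$ by deleting cells, and
\[
\|\partial b_t\|\leq\|\partial\|\,\big(M(t)-M(t+d)\big).
\]
The chain $b_t$ is a minimal filling of its boundary, as otherwise it could be replaced in $b$ by a smaller one. So $M(t)\leq\kappa\|\partial b_t\|$. With $\mu=\max\{2,\kappa\|\partial\|\}$ we get
\[
M(t+d)\leq(1-1/\mu)\,M(t).
\]
Since $M(r)\leq\kappa\|z\|$ and $M$ takes integer values, the result follows.
\end{proof}

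\begin{theorem}\label{homological}
Let $G$ be a hyperbolic group, or any group of type $FP_n$ for which $\FV_G^n$ is bounded by a linear function. Let $N$ be a normal subgroup of type $FP_n$ such that $Q=G/N$ contracts in linear time. Then $\FV_N^n$ is bounded by a polynomial.
\end{theorem}

\begin{proof}
Let $z\in P_{n-1}$ be a cycle with $\|z\|\leq v$, where $v\geq 1$. The cycle $\iota(z)$ lies over $B_{\rho_0}$ and has norm at most $\|\iota\|v$. By Proposition \ref{rips} or Proposition \ref{decay}, it bounds a chain $b$ with $\|b\|\leq Cv^2$ which lies over $B_\rho$ for an integer $\rho$ with
\[
\rho_0\leq\rho\leq C(1+\log v).
\]
Here $C$ does not depend on $z$. Choose $D$ with $\tau_{d,D}(\rho)\leq D\rho$ for all $\rho$. By Theorem \ref{comparison}, $z$ bounds a chain in $P$ of norm at most
\[
\lambda^{1+DC(1+\log v)}\,(Cv^2+v).
\]
This is bounded by a polynomial in $v$.
\end{proof}

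We can now prove the theorem of the introduction, except for part (2) with $n=2$. If $Q$ is virtually nilpotent, replace $G$ by the preimage of a torsion-free nilpotent subgroup of finite index. This changes neither $N$ nor the hypothesis on $G$. In both cases $Q$ then contracts in linear time, by Propositions \ref{combable} and \ref{nilpotent}. Part (1) and the final assertion follow from Theorem \ref{homological}. Part (2) for $n\geq 3$ follows from part (1) and Lemma \ref{hurewicz}.

\begin{example}
Let $N$ be one of the subgroups of type $F_n$ but not $F_{n+1}$ constructed by Llosa Isenrich and Py \cite{llopy}. Then $\FV^2_N,\ldots,\FV_N^n$ are polynomially bounded. For the non-hyperbolic subgroup of type $F$ of Italiano, Martelli and Migliorini \cite{itmami}, the same holds in all dimensions.
\end{example}

\begin{remark}
The hypothesis on $G$ cannot be replaced by non-positive curvature. If $M$ is a closed hyperbolic $3$-manifold which fibers over the circle, then $\pi_1(M\times M)$ has a normal subgroup of type $F$ with quotient $\Z$ and exponential Dehn function, see Bridson \cite{bridso}.
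\end{remark}

\section{Polynomial bounds for loops}\label{loops}

It remains to bound the ordinary Dehn function. Let $n=2$ and assume that $N$ is finitely presented. We repeat the construction with spaces in place of chain complexes.

An \emph{$N$-complex} is a CW-complex of dimension at most $2$, with $2$-cells attached along edge loops, on which $N$ acts by freely permuting the cells. The \emph{area} of an edge loop is the least $k$ such that the loop is homotopic in the $1$-skeleton to a product of $k$ conjugates of boundaries of $2$-cells or their inverses.

An \emph{edge map} $F$ between $N$-complexes is an equivariant map of $1$-skeleta which sends vertices to vertices, edges to edge paths, and boundaries of $2$-cells to null-homotopic loops. Let $\|F\|$ be the supremum of the areas of these loops. Then
\[
\Area(F\gamma)\leq\|F\|\,\Area(\gamma)
\]
for every null-homotopic edge loop $\gamma$. In particular, $\|\cdot\|$ is submultiplicative.

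\begin{lemma}\label{spaces}
\begin{enumerate}
\item Every cocompact $N$-complex can be enlarged to a simply connected one by adding finitely many orbits of cells.
\item An edge map into a simply connected $N$-complex extends from any invariant subcomplex of an $N$-complex to the whole complex. Its norm is finite if the source is cocompact.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add an orbit of vertices and finitely many orbits of edges to obtain a connected complex $Y$. This is possible because $N$ is finitely generated. The group $\pi_1(Y)$ is the kernel of an epimorphism from the finitely generated group $\pi_1(Y/N)$ onto the finitely presented group $N$. It is thus the normal closure of finitely many elements, and we attach one orbit of $2$-cells for each of them.

For (2), choose the images of orbit representatives of the remaining vertices and edges. There is no condition on the $2$-cells, since the target is simply connected.
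\end{proof}

Using Lemma \ref{spaces}(1) in place of Lemma \ref{enlarge}, the proof of Proposition \ref{local} yields $N$-complexes $Y(K,\ell)$ which are cocompact and simply connected over each closed simplex. The maps $g_*$ are now isomorphisms of CW-complexes, and $P$ is a simply connected cocompact $N$-complex.

The analogue of Lemma \ref{acyclic} says that $Y(K,\ell)$ is simply connected if $K$ is finite and simply connected. To see this, choose a continuous map $Y(K,\ell)\to K$ which sends $Y(\sigma,\ell)$ into $\sigma$ for every closed simplex $\sigma$. Over each closed simplex it induces an equivalence of fundamental groupoids. By van Kampen's theorem and induction on the number of simplices, it does so over every finite subcomplex.

The proofs of Lemma \ref{move}, Theorem \ref{retraction} and Lemma \ref{down} use only this fact, the extension of maps over free orbits of cells, and the submultiplicativity of norms. By Lemma \ref{spaces}(2), they apply to edge maps without change.

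\begin{theorem}\label{dehn}
Let $G$ be a hyperbolic group and $N$ a finitely presented normal subgroup such that $G/N$ contracts in linear time for $n=2$. Then the Dehn function of $N$ is bounded by a polynomial.
\end{theorem}

\begin{proof}
Let $X$ be the $2$-complex with one cell for each tuple of Section \ref{proofs} with at most three entries. In the proof of Proposition \ref{rips}, the prism over an edge $(g_0,g_1)$ consists of the two triangles $(g_0,p_tg_0,p_tg_1)$ and $(g_0,g_1,p_tg_1)$. These triangles form a free homotopy between an edge loop and its image under $p_t$. That proof therefore shows that an edge loop of length $l\geq 1$ bounds a disc with at most $Cl^2$ triangles, all of whose vertices lie within distance $C(1+\log l)$ of the loop. In particular $X$ is simply connected.

Choose an edge map $\iota:P\to X$, and define $S_0$, $\rho_0$, $d$ and the edge map $f$ as in Section \ref{compare}. Join every vertex $x$ of $P$ to $f\iota(x)$ by an edge path in $Y(S_0)$, equivariantly for $N$. For every edge $e$ of $P$, the paths at its two ends form a loop together with $e$ and $f\iota(e)$. These loops have bounded area in $Y(S_0)$, since this complex is simply connected and there are finitely many orbits of edges.

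Now let $\gamma$ be an edge loop of length $v\geq 1$ in $P$. The loop $\iota(\gamma)$ has length at most $Cv$ and lies over $S_0$. So it bounds a disc of area at most $Cv^2$ over $B_\rho$, for an integer $\rho$ with $\rho_0\leq\rho\leq C(1+\log v)$. Applying $f$ and adding the loops just described shows that $\gamma$ has area at most $Cv^2$ in $Y(B_\rho)$, after increasing $C$.

The edge map $R:Y(B_\rho)\to P$ of Theorem \ref{retraction} fixes $\gamma$ and has norm at most $\lambda^{D\rho+1}$. Hence the area of $\gamma$ in $P$ is at most $C\lambda^{1+DC(1+\log v)}v^2$, which is bounded by a polynomial in $v$.
\end{proof}

Together with Propositions \ref{combable} and \ref{nilpotent}, and the passage to a subgroup of finite index made in Section \ref{proofs}, this gives the remaining case of the theorem of the introduction.

\end{document}
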